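# Gaussian fluctuations for random matrices with dependent entries: the sharp √n threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenker and Schulz-Baldes proved Gaussian fluctuations, diagonalized by Chebyshev polynomials, for Hermitian random matrices whose entries split into independent classes of size $L=n^{o(1)}$. For bounded entries and smooth test functions, we show that the central limit theorem holds for all $L=o(\sqrt n)$, with no further structural assumption and with an optimal Berry–Esseen bound. We also strengthen the Chebyshev diagonalization to an $L^2$ expansion in explicit orthogonal variables. It holds in the same range under a weakened form of their second hypothesis. Examples show that both conditions are sharp. For bounded $L$, uniformly integrable fourth powers and $C_c^2$ test functions suffice.

## 1. Introduction

### The model

Let $X=n^{-1/2}(a_{pq})$ be a random Hermitian $n\times n$ matrix, and let $\sim$ be an equivalence relation on $[n]^2$ with $(p,q)\sim(q,p)$. For a class $c$, let $V|_c$ be the matrix $V$ with its entries outside $c$ set to zero, and put $X_c=X|_c$.

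Throughout, **the matrices $X_c$ are independent and $\mathbb E|a_{pq}|^4\le K$.** The joint law within a class is arbitrary.

Let $L$ be the largest size of a class, and let $D\le L$ be the largest number of elements of one class in one row. These are $\alpha_2$ and $\alpha_3$ in [SSB]. Put
$$n_{pp'}=\#\{q:(p,q)\sim(q,p')\},\qquad \hat\alpha_0=\sum_{p\ne p'}n_{pp'},$$
$$\gamma=\frac1n\sum_p\Big(\frac1n\sum_q\mathbb E|a_{pq}|^2-1\Big)^2+\frac1{n^3}\sum_{p\ne p'}n_{pp'}^2 .$$
If $\mathbb E|a_{pq}|^2=1$ for $p\ne q$, then $\gamma\le(\hat\alpha_0+C)/n^2$.

Test functions are real. We write
$$F(f)=\operatorname{Tr}f(X)-\mathbb E\operatorname{Tr}f(X),\qquad |f|_k=\sum_{j\le k}\|f^{(j)}\|_{L^1(\mathbb R)},$$
$$T_m(2\cos\theta)=2\cos m\theta,\qquad \hat f_m=\frac1\pi\int_0^\pi f(2\cos\theta)\cos m\theta\,d\theta .$$
Further, $Z$ is a standard Gaussian, $d_K$ is the Kolmogorov distance, $\|\cdot\|$ is the operator norm, $\|\cdot\|_p$ is the Schatten norm, and $\operatorname{tr}=n^{-1}\operatorname{Tr}$. Constants depend only on $K$ and their subscripts.

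### Previous results

Schenker and Schulz-Baldes [SSB] assume centered entries, unit off-diagonal variances, and bounded moments of all orders. They prove Gaussian fluctuations for polynomials when $L=n^{o(1)}$. If also $\hat\alpha_0=O(n^{2-\delta})$, they prove
$$\operatorname{Cov}(\operatorname{Tr}T_m(X),\operatorname{Tr}T_l(X))=\delta_{ml}V_n(m)+o(1).\tag{1}$$
Here $V_n(1)=\operatorname{Var}\operatorname{Tr}X$ and $V_n(2)=\operatorname{Var}\sum_{p\ne q}|X_{pq}|^2$. For $m\ge3$,
$$V_n(m)=n^{-m}\sum_{\pi\text{ dihedral}}\ \sum_{e,e'}\ \prod_{k=1}^m\mathbb E\big[a_{e_k}a_{e'_{\pi(k)}}\big].\tag{2}$$
The inner sum runs over pairs of closed walks of length $m$ without diagonal steps, such that the steps $e_k$ lie in distinct classes and $e_k\sim e'_{\pi(k)}$. They give no rate, and they ask about non-polynomial test functions. The sample covariance analogue is in [FLS].

The closest other results that I know are the following.

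- Chatterjee [Ch] gives total variation bounds for entire $f$. The entries must be jointly Gaussian, or smooth functions of independent Gaussians with controlled derivatives. This excludes discrete entries and arbitrary laws within a class.
- Erdős and Lee [EL] prove a mesoscopic CLT with dependency neighborhoods of size $n^{1/2-\mu}$, which may overlap. They require uniformly summable cumulants and a nondegenerate covariance, which excludes repeated entries. They leave the macroscopic scale aside.
- For Wigner matrices, Bao and He [BH] obtain the Kolmogorov rate $n^{-1/2+\varepsilon}$, and $n^{-1+\varepsilon}$ when an explicit third-moment term vanishes. For independent entries, rougher test functions than ours are known to be admissible; see [LS].

### New results

The first theorem needs no centering, no variance profile and no condition on $\hat\alpha_0$.

**Theorem 1.** *Suppose $|a_{pq}|\le B$, where $1\le B\le\sqrt n/D$. Let $A$ be any deterministic Hermitian matrix, let $f\in C_c^6(\mathbb R)$, and suppose $\sigma^2=\operatorname{Var}\operatorname{Tr}f(A+X)>0$. Then*
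$$d_K\Big(\frac{\operatorname{Tr}f(A+X)-\mathbb E\operatorname{Tr}f(A+X)}{\sigma},\,Z\Big)\le C|f|_6\,\frac{BL}{\sigma\sqrt n}.$$

For centered entries, put $X^{[0]}=1$ and
$$X^{[m]}=\sum_{c_1,\dots,c_m\text{ distinct}}X_{c_1}\cdots X_{c_m}.$$
Define
$$W_m=\operatorname{Tr}X^{[m]}\quad(m\ne2),\qquad W_2=\sum_{c\,\cap\,\mathrm{diagonal}=\emptyset}\big(\operatorname{Tr}X_c^2-\mathbb E\operatorname{Tr}X_c^2\big).$$
By independence, $W_1,W_2,\dots$ are centered and exactly orthogonal.

**Theorem 2.** *Suppose the entries are centered, $|a_{pq}|\le B$ with $B\ge1$, and*
$$\mathsf e:=(B^2L^2/n+L\gamma)^{1/2}\le1 .$$
*For each $\ell\ge2$ there is $k=k(\ell)$ such that every smooth $f$ supported in $[-R,R]$, $R\ge1$, satisfies*
$$\Big\|F(f)-\sum_{m=1}^{\ell}\hat f_mW_m\Big\|_{L^2}\le C_\ell R^k|f|_k\,\mathsf e+C\sqrt L\,E_\ell(f).$$
*Here $E_\ell(f)$ is the uniform distance on $[-3,3]$ from $f'$ to the polynomials of degree less than $\ell$.*

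For a sequence of ensembles, consider the following hypothesis.

**(H)** Either the entries are uniformly bounded and $L=o(\sqrt n)$, or, for some $r\ge4$, the variables $|a_{pq}|^r$ are uniformly integrable and $L=O(n^{1/2-2/r})$.

**Corollary 3.** *Assume* (H).

*(a) If $f\in C_c^6$ and $\liminf\|F(f)\|_{L^2}>0$, then $F(f)/\|F(f)\|_{L^2}\Rightarrow Z$.*

*(b) Suppose also that the entries are centered and $L\gamma\to0$. Let $\tilde T_m\in C_c^\infty$ equal $T_m$ on $[-3,3]$. Then $\|F(\tilde T_m)-W_m\|_{L^2}\to0$. For those $m$ with $\liminf\|W_m\|_{L^2}>0$, the variables $F(\tilde T_m)/\|W_m\|_{L^2}$ converge jointly to independent standard Gaussians.*

*(c) Suppose, in addition to the hypotheses of (b), that $L=O(1)$ and $\mathbb EW_m^2\to v_m$ for all $m$. Then $F(f)\Rightarrow N(0,\sum_m\hat f_m^2v_m)$ for every $f\in C_c^2$.*

We will also prove
$$\mathbb EW_m^2=V_n(m)+O_m(L^2D^m/n).\tag{3}$$
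The generalized Wigner ensembles of [SSB, Theorem 1] have $L=O(1)$ and $\hat\alpha_0=o(n^2)$. So (c) and (3) answer their question on non-polynomial functions, in the sense of convergence in distribution.

The next corollary removes the cutoffs. It contains the limit theorems and the covariance formula of [SSB].

**Corollary 4.** *Suppose the entries are centered, with unit off-diagonal variances and bounded moments of all orders. Let $D=n^{o(1)}$ and $\delta>0$.*

*(a) If $L=O(n^{1/2-\delta})$, then Corollary 3(a) holds for polynomials.*

*(b) If also $L\hat\alpha_0=O(n^{2-\delta})$, then Corollary 3(b) holds for $T_m$ itself, and $\mathbb EW_m^2=V_n(m)+o(1)$.*

*(c) If $L=O(n^{1/3-\delta})$ and $L^2\hat\alpha_0=O(n^{2-\delta})$, then* (1) *holds.*

Section 6 shows that the bound in Theorem 1 is attained for bounded entries. It also shows that neither $L=o(\sqrt n)$ nor $L\gamma=o(1)$ can be relaxed to the corresponding $O(\cdot)$ condition. I do not claim that the exponents $1/2-2/r$ and $1/3$ are optimal.

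### Methods and credit

Theorem 1 follows from a second order Poincaré inequality in the spirit of [Ch]; see [LP] for earlier discrete versions. Ours involves only the largest increment and the operator norm of the discrete Hessian. Its proof uses a continuous-time martingale, as in [EMZ], and the self-bounding smoothing argument of [Bo].

For Theorem 2 we split multiplication by $X$ into raising and lowering operators for the Hoeffding decomposition. The link between Chebyshev polynomials and chaos expansions goes back to [CD]. The use of a small covariance norm is inspired by [BBH], and the fixed-point argument is related to [HRS].

We use the Helffer–Sjöstrand formula in the following form. For $k\ge2$ and $f\in C_c^{k+1}$, there is a complex measure $\mu_f$ on $\operatorname{supp}f+i[-1,1]$ such that
$$f(x)=\int\frac{\mu_f(dz)}{z-x},\qquad\int|\operatorname{Im}z|^{-k}\,|\mu_f|(dz)\le C_k|f|_{k+1}.\tag{4}$$
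We also use the inequality $\|\phi(U)-\phi(V)\|_2\le\operatorname{Lip}(\phi)\|U-V\|_2$ for Hermitian $U,V$.

## 2. A Berry–Esseen bound from the discrete Hessian

Let $\xi=(\xi_c)$ be finitely many independent variables with laws $\mu_c$, and let $F$ be a bounded measurable real function. Write $x^{c\to y}$ for $x$ with coordinate $c$ replaced by $y$, and put $\Delta_c^yF(x)=F(x^{c\to y})-F(x)$.

Let $\nu$ be the measure on pairs $(c,y)$ that equals $\mu_c$ for each fixed $c$. Let $\mathsf H(x)$ be the operator on $L^2(\nu)$ with the symmetric kernel $1_{c\ne d}\,\Delta_c^y\Delta_d^{y'}F(x)$.

**Proposition 5.** *Suppose $|\Delta_c^yF(x)|\le\delta$ for all $c,y,x$, and $\mathbb E\|\mathsf H(\xi)\|^4\le\delta^4$. If $\sigma^2=\operatorname{Var}F(\xi)>0$, then*
$$d_K\big((F(\xi)-\mathbb EF(\xi))/\sigma,\,Z\big)\le C\delta/\sigma,$$
*with $C$ absolute.*

**Proof.** Assume $\mathbb EF(\xi)=0$.

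*Step 1: revealing the coordinates.* Allow an extra coordinate value $*$, and define $F(x)$ by integrating out the starred coordinates. Obtain $\xi^s$ from $\xi$ by keeping each coordinate independently with probability $s$ and starring it otherwise. Put $F_s=F(\xi^s)$ and
$$h_c(y;x)=F(x^{c\to y})-F(x^{c\to*}).$$
This function does not depend on $x_c$, has $\mu_c$-mean zero, and is bounded by $\delta$. Regard $h(x)$ as an element of $L^2(\nu)$, and put $Q_j=\int h(\xi^s)^j\,d\nu$.

Let $F_s^c=F((\xi^s)^{c\to*})$. Differentiating the product measure gives
$$\frac d{ds}\mathbb E\phi(F_s)=\sum_c\mathbb E\int\big[\phi(F_s^c+h_c(y;\xi^s))-\phi(F_s^c)\big]\mu_c(dy).\tag{5}$$
By the Hoeffding decomposition, $v(s)=\mathbb EF_s^2$ is a polynomial with nonnegative coefficients, and $v(0)=0$. So $v$ is convex. By (5), $q(s):=v'(s)=\mathbb EQ_2$.

*Step 2: concentration of $Q_2$ and $Q_3$.* Since $\mathsf H(\xi^s)=\mathbb E[\mathsf H(\xi)\mid\xi^s]$, we have $\mathbb E\|\mathsf H(\xi^s)\|^4\le\delta^4$.

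Let $\Psi$ be smooth and convex on $[-\delta,\delta]$. Put $Q(x)=\int\Psi(h(x))\,d\nu$ and $u=\Psi'(h(x))$. Let $u^\circ$ be $u$ centered under each $\mu_c$. By convexity,
$$Q(x)-Q(x^{d\to y'})\le-\langle u,\Delta_d^{y'}h(x)\rangle=-(\mathsf H(x)u^\circ)(d,y').$$
For $y'=*$, the right side is replaced by its $\mu_d$-average.

The one-sided Efron–Stein inequality [BLM, Theorem 3.1] says that $\operatorname{Var}Q\le\sum_d\mathbb E(Q-Q_d')_+^2$, where $Q_d'$ has coordinate $d$ resampled. It gives
$$\operatorname{Var}Q(\xi^s)\le\mathbb E\big[\|\mathsf H(\xi^s)\|^2\,\|u\|_{L^2(\nu)}^2\big].$$
With $\Psi(t)=t^2$ we get
$$\operatorname{Var}Q_2\le4\delta^2\|Q_2\|_{L^2}\le4\delta^2\big(q+\sqrt{\operatorname{Var}Q_2}\big).$$
With $\Psi(t)=t^3+3\delta t^2$ we get $\operatorname{Var}(Q_3+3\delta Q_2)\le81\delta^4\|Q_2\|_{L^2}$. Hence, with $r=\delta\sqrt q+\delta^2$,
$$\operatorname{Var}Q_2\le Cr^2,\qquad\operatorname{Var}Q_3\le C\delta^2r^2,\qquad|\mathbb EQ_3|\le\delta q.\tag{6}$$

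*Step 3: interpolation.* Put
$$\kappa=\sup_{0<s\le1}\sqrt{v(s)}\;d_K\big(F_s,\sqrt{v(s)}Z\big)\le\sigma .$$
Fix $t\in(0,1]$, $a\in\mathbb R$ and $\varepsilon\ge\delta$. For $s\le t$, set
$$\tau^2=v(t),\qquad\rho^2=\varepsilon^2+v(t)-v(s),\qquad\phi_s(x)=\mathbb P(x+\rho Z\le a),\qquad w(x)=e^{-|x-a|/\rho}.$$
Then $\partial_s\phi_s=-\frac q2\phi_s''$. Also $|\phi_s^{(j)}(x+y)|\le C\rho^{-j}w(x)$ for $1\le j\le4$ and $|y|\le2\delta$.

Expand (5) to third order. The term of $c$ becomes
$$\tfrac12\phi_s''(F_s^c)\int h_c^2\,d\mu_c+\tfrac16\phi_s'''(F_s^c)\int h_c^3\,d\mu_c+O\Big(\delta^2\rho^{-4}w(F_s)\int h_c^2\,d\mu_c\Big).$$
Under the expectation, we may replace $F_s^c$ by $F_s=F_s^c+h_c(\xi_c^s)$ with an error of the same form. Indeed, the first-order correction to the $\phi_s''$ term has mean zero in $\xi^s_c$. Thus
$$\frac d{ds}\mathbb E\phi_s(F_s)=\tfrac12\mathbb E[\phi_s''(F_s)(Q_2-q)]+\tfrac16\mathbb E[\phi_s'''(F_s)Q_3]+O\big(\delta^2\rho^{-4}\mathbb E[w(F_s)Q_2]\big).$$

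Put $\lambda=1+\kappa/\varepsilon$. We claim that
$$\mathbb Ew(F_s)^2\le\mathbb Ew(F_s)\le C\lambda\rho/\tau,\qquad|\mathbb E\phi_s'''(F_s)|\le C\big(\tau^{-3}+\kappa\tau^{-1}\rho^{-3}\big).$$
If $v(s)<\tau^2/2$, this follows from $\rho\ge\tau/\sqrt2$. Otherwise, compare $F_s$ with $\sqrt{v(s)}Z$. Their Kolmogorov distance is at most $\sqrt2\kappa/\tau$. The functions $w$ and $\phi_s'''$ have total variations $2$ and $O(\rho^{-3})$, and their Gaussian expectations are $O(\rho/\tau)$ and $O(\tau^{-3})$. This proves the claim.

By (6), Cauchy–Schwarz and $\delta\le\rho$,
$$\Big|\frac d{ds}\mathbb E\phi_s(F_s)\Big|\le C\Big[\frac{r\sqrt\lambda}{\rho^{3/2}\sqrt\tau}+\frac{\delta q}{\tau^3}+\frac{(\delta\kappa+\delta^2\lambda)q}{\tau\rho^3}\Big].\tag{7}$$

*Step 4: integration.* Convexity of $v$ gives $\rho^2\ge(t-s)q$ and $\rho^2\ge(t-s)\tau^2$. Therefore
$$r\rho^{-3/2}\le2\delta\,\tau^{-1/2}(t-s)^{-3/4}.$$
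Also $\int_0^tq\,ds=\tau^2$ and $\int_0^tq\rho^{-3}\,ds\le2/\varepsilon$. So the integral of (7) over $[0,t]$ is at most $C\delta\lambda/\tau$. This means that
$$d_K(F_t+\varepsilon Z',\,\tau Z+\varepsilon Z')\le C\delta\lambda/\tau,$$
where $Z'$ is an independent standard Gaussian.

The classical smoothing inequality (see [Bo, Lemma 1]) gives
$$d_K(F_t,\tau Z)\le C\,d_K(F_t+\varepsilon Z',\tau Z+\varepsilon Z')+C\varepsilon/\tau .$$
Multiplying by $\tau$ and taking the supremum over $t$, we obtain $\kappa\le C_0(\varepsilon+\delta\kappa/\varepsilon)$ with $C_0\ge1$ absolute. The choice $\varepsilon=2C_0\delta$ gives $\kappa\le4C_0^2\delta$. ∎

## 3. Proof of Theorem 1

Put $\beta=B\sqrt{L/n}$ and $\Sigma=\sum_cX_c^2$. Then $\|X_c\|_2\le\beta$ and $\|X_c\|_1\le BL/\sqrt n$. We first show that
$$\mathbb E\|\Sigma\|^4\le CD^4.\tag{8}$$

By Cauchy–Schwarz, $\|X_cv\|^2\le D\sum_{(p,q)\in c}|X_{pq}|^2|v_q|^2$. So $\|\Sigma\|\le D\max_qr_q$, where $r_q=\sum_p|X_{pq}|^2$ has mean at most $\sqrt K$. Grouped by classes, $r_q$ is a sum of independent terms bounded by $DB^2/n$, whose second moments sum to at most $KD/n$. Hence
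$$\sum_q\mathbb E(r_q-\mathbb Er_q)^4\le3K^2D^2/n+KD^3B^4/n^2\le C,$$
which proves (8).

We apply Proposition 5 to $F(x)=\operatorname{Tr}f(A+\sum_cx_c)$. Its increments are at most $2\|f'\|_\infty BL/\sqrt n$. It remains to bound the Hessian.

Fix $x$. For $\alpha=(c,y)$ put $P_\alpha=y-x_c$, and for $u\in L^2(\nu)$ put $P_u=\int u(\alpha)P_\alpha\,d\nu$. Since the classes are disjoint,
$$\|P_\alpha\|_2\le2\beta,\qquad\|P_u\|_2\le2\beta\|u\|_{L^2(\nu)},\qquad\int\|P_\alpha V\|_2^2\,d\nu\le\varsigma^2\|V\|_2^2,\tag{9}$$
where $\varsigma^2=2\|\sum_cx_c^2\|+2\|\mathbb E\Sigma\|$. The last bound also holds for $VP_\alpha$.

First consider the test function $(z-\cdot)^{-1}$, with $\eta=|\operatorname{Im}z|\le1$. Write $G_P=(z-A-\sum_cx_c-P)^{-1}$ and $G=G_0$. The resolvent identity gives
$$\Delta:=G_{P+Q}-G_P-G_Q+G=G_P\,PGQ\,G_{P+Q}+G_Q\,QGP\,G_{P+Q}.$$
Thus $\operatorname{Tr}\Delta=k(P,Q)+k(Q,P)$, where $k(P,Q)=\operatorname{Tr}(PGQ\,G_{P+Q}G_P)$.

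Substituting $G_{P+Q}=G_P+(G_Q-G)+\Delta$ gives
$$G_{P+Q}G_P=G^2+(G_P^2-G^2)+(G_Q-G)G+G_Q\,QG^2P\,G_P+\Delta G_P .$$
This splits $k(P_\alpha,P_{\alpha'})$ into five kernels. Test them against unit vectors $u(\alpha)$ and $w(\alpha')$.

- The first contributes $|\operatorname{Tr}P_uGP_wG^2|\le4\beta^2\eta^{-3}$.
- The second is linear in $Q$. By (9), it contributes at most
$$\int|u(\alpha)|\,\|P_\alpha GP_w\|_2\,\|G_{P_\alpha}^2-G^2\|_2\,d\nu\le C\beta^2\varsigma\eta^{-4}.$$
- The third is linear in $P$ and satisfies the same bound.
- The last two are bounded pointwise by
$$C\eta^{-3}\big(\|PGQ\|_2^2+\|QGP\|_2^2+\eta^2\|QG^2P\|_2^2\big).$$
By (9), the integral of this in either variable is at most $C\beta^2\varsigma^2\eta^{-5}$. The Schur test gives the same bound for the operator norm.

Deleting the blocks $c=d$ changes the norm by at most $C\beta^2\eta^{-3}$, because $|k|\le4\beta^2\eta^{-3}$ and each $\mu_c$ has mass one.

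Integrating with (4), we obtain for our $f$
$$\|\mathsf H(x)\|\le C|f|_6\,\beta^2(1+\varsigma^2).$$
By (8), the $L^4$ norm of the right side at $x=(X_c)$ is at most $C|f|_6\beta^2D\le C|f|_6BL/\sqrt n$. Proposition 5 completes the proof. ∎

## 4. Proof of Theorem 2

### 4.1 Notation and elementary bounds

Put $\epsilon^2=\beta^2+\gamma$, so that $\mathsf e=\sqrt L\,\epsilon\le1$. In particular $\beta\le1$, $LD\le n$, and (8) holds.

Let $\mathcal H$ be the space of random matrices with inner product $\langle U,V\rangle=\mathbb E\operatorname{tr}U^*V$. Let $\mathbb E_c$ integrate out $X_c$, and put $\nabla_c=1-\mathbb E_c$. Each $V$ has an orthogonal Hoeffding decomposition
$$V=\sum_IV_I,\qquad V_I=\prod_{c\in I}\nabla_c\prod_{c\notin I}\mathbb E_c\,V .$$
Let $\Pi_k$ be the projection on the terms with $|I|=k$.

A superscript $(c)$ means that $X_c$ is set to zero. The Efron–Stein inequality gives $\operatorname{Var}\Xi\le\sum_c\mathbb E|\Xi-\Xi^{(c)}|^2$.

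Let $G=(z-X)^{-1}$, $M=\mathbb EG$, $\mathring G=G-M$ and $\eta=|\operatorname{Im}z|>0$. Let $g=\int(z-x)^{-1}\mu_{sc}(dx)$, where $\mu_{sc}$ is the semicircle law on $[-2,2]$. Then $g+1/g=z$ and $|g|<1$.

We write $a\lesssim b$ if $a\le C_\ell(1+|z|+1/\eta)^{k}\,b$ for some $k=k(\ell)$. We write $U\approx V$ if $\|U-V\|_{\mathcal H}\lesssim\epsilon$. After integration against $\mu_f$ or $\mu_{f'}$, the implicit factor becomes one of the form $\Lambda_f=C_\ell R^k|f|_k$.

The following bounds are immediate:
$$\sum_c|\operatorname{Tr}X_cV|^2\le\beta^2\|V\|_2^2,\qquad\mathbb E\|X_c\|_2^4\le\frac{K|c|^2}{n^2},\qquad\sum_c\mathbb E\|X_c\|_2^4\le KL.\tag{10}$$
If $V$ is independent of $X_c$, then
$$\mathbb E|\operatorname{Tr}X_cV|^2\le C\frac Ln\,\mathbb E\big\|V|_c\big\|_2^2.\tag{11}$$

Put
$$S=\mathbb EX^2=\mathbb E\Sigma,\qquad S'=\frac nL\sum_c\mathbb E\big[\|X_c\|_2^2X_c^2\big].$$
Both matrices have bounded diagonals, and their off-diagonal entries are at most $Cn_{pp'}/n$ in modulus. With (10), this gives
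$$\|S-1\|_2^2\le Cn\gamma,\qquad\|S'-\operatorname{diag}S'\|_2^2\le Cn\gamma,\qquad\mathbb E\|\Sigma\|_2^2\le\|S\|_2^2+KL\le Cn.\tag{12}$$

For a random matrix $Y$, let $\mathrm v(Y)=\sup\mathbb E|\operatorname{Tr}VY|^2$, over deterministic $V$ with $\|V\|_2=1$. By (11), $\mathrm v(X)\le CL/n$. For a scalar variable $\zeta$, duality gives $\|\mathbb E\zeta Y\|_2^2\le\mathrm v(Y)\,\mathbb E|\zeta|^2$. Summing over the entries of $Y'$ gives
$$\|\mathbb E\,Y\otimes Y'\|_2^2\le\mathrm v(Y)\,\mathbb E\|Y'\|_2^2.\tag{13}$$
The left side is also the squared Hilbert–Schmidt norm $\|\cdot\|_{HS}^2$ of the linear map $V\mapsto\mathbb E\,YVY'$.

### 4.2 The covariance map

Define the linear map $\mathcal S(V)=\mathbb E\,XVX$ on deterministic matrices. It is applied to random matrices pointwise. Since $\|S\|$ may be large, we compare $\mathcal S$ with a contraction. Put
$$J=\max(S,1)^{-1/2},\qquad\bar X=JXJ,\qquad\mathcal S_0(V)=\mathbb E\,\bar XV\bar X .$$
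Then $\mathcal S_0(1)\le JSJ\le1$. By Cauchy–Schwarz, $\mathcal S_0$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_2$. It also does not increase the trace of a positive matrix.

**Lemma 6.** *We have*
$$\|\mathcal S\|_{HS}^2\le CL,\qquad\|\mathcal S(V)\|_2\le C\|V\|_2,\qquad\|\mathcal S(V)-\mathcal S_0(V)\|_2\le C\sqrt{n\gamma}\,\|V\|.$$
*These bounds use $L\gamma\le1$, but not the boundedness of the entries.*

**Proof.** The first bound is (13).

Put $J'=(1-J)S^{1/2}=(S^{1/2}-1)_+$. Each of $1-J$, $J'$ and $J'^2$ lies between $0$ and $|S-1|$. So $\mathbb E\|X-\bar X\|_2^2\le4\|J'\|_2^2\le Cn\gamma$. Since $\mathrm v(\bar X)\le\mathrm v(X)$, (13) gives $\|\mathcal S-\mathcal S_0\|_{HS}\le C\sqrt{L\gamma}\le C$. This proves the second bound.

For the third bound, write
$$\mathcal S(V)-\mathcal S_0(V)=\mathcal S(V-JVJ)+\big[\mathcal S(JVJ)-J\mathcal S(JVJ)J\big].$$
The first term is controlled by the second bound of the lemma. By Cauchy–Schwarz, $\mathcal S(JVJ)=S^{1/2}V_1S^{1/2}$ for some $V_1$ with $\|V_1\|\le\|V\|$. Now $S^{1/2}=JS^{1/2}+J'$ and $\|JS^{1/2}\|\le1$. So the bracket has Hilbert–Schmidt norm at most $(2\|J'\|_2+\|J'^2\|_2)\|V\|$. ∎

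We have
$$G-G^{(c)}=G^{(c)}X_cG=GX_cG-GX_cG^{(c)}X_cG.\tag{14}$$
Efron–Stein and (10) therefore give $\operatorname{Var}\operatorname{Tr}VG\lesssim\beta^2(1+\mathbb E\|\Sigma\|)\|V\|_2^2$. By (8) and Lemma 6,
$$\mathrm v(\mathring G)\lesssim\beta^2D,\qquad\|\mathcal S(\mathring G)\|_{\mathcal H}^2\le n^{-1}\|\mathcal S\|_{HS}^2\,\mathrm v(\mathring G)\lesssim\beta^2.\tag{15}$$

### 4.3 Raising and lowering operators

Split left multiplication by $X$ on $\mathcal H$ as $\mathcal A_++\mathcal A_0+\mathcal A_-$, where
$$\mathcal A_+V=\sum_cX_c\,\mathbb E_cV,\qquad\mathcal A_-V=\sum_c\mathbb E_c[X_cV],$$
and $\mathcal A_0$ is the remainder. Then $\mathcal A_+^*=\mathcal A_-$ and $\Pi_{k+1}\mathcal A_+=\mathcal A_+\Pi_k$.

**Lemma 7.** *$M\approx g$, $\ \mathcal A_-G\approx gG$, and $\mathcal A_0G\approx0$.*

**Proof.** *Step 1: reduction to $\mathcal S(M)$.* Let $(Y_c)$ be an independent copy of $(X_c)$. Let $G_c'$ be $G$ with $X_c$ replaced by $Y_c$. The resolvent identity gives
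$$\mathcal A_-G=\mathbb E_Y\Big[\sum_cY_cG_c'(Y_c-X_c)\Big]G,\qquad(\mathcal A_0+\mathcal A_-)G=\mathbb E_Y\Big[\sum_cX_cG_c'(X_c-Y_c)\Big]G.$$
For Hermitian $P_c,Q_c$, Hölder's inequality for block matrices, with exponents $4,\infty,4$, gives
$$\Big\|\sum_cP_cV_cQ_c\Big\|_2\le\max_c\|V_c\|\;\Big\|\sum_cP_c^2\Big\|_2^{1/2}\Big\|\sum_cQ_c^2\Big\|_2^{1/2}.$$
The matrices $G_c'$, $G$ and $G^{(c)}$ differ by $\lesssim\beta$ in operator norm. By (12), they can therefore be interchanged in such sums, up to $\approx$. Thus
$$\mathcal A_-G\approx\mathcal S(G)G,\qquad\mathcal A_0G\approx\Big(\sum_cu_c\Big)G,\qquad u_c=\nabla_c\big(X_cG^{(c)}X_c\big).$$

For $c\ne d$ we have $\langle u_c,u_d\rangle=\langle\nabla_du_c,\nabla_cu_d\rangle$. So
$$\Big\|\sum_cu_c\Big\|_{\mathcal H}^2\le\sum_c\|u_c\|_{\mathcal H}^2+\sum_{c\ne d}\|\nabla_du_c\|_{\mathcal H}^2 .$$
The first sum is $\lesssim L/n$ by (10). Since $X_cG^{(c)}=(1-X_cG^{(c)})X_cG$, we also have
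$$\|\nabla_du_c\|_{\mathcal H}\le\|X_cG^{(c)}X_dG^{(cd)}X_c\|_{\mathcal H}\lesssim\beta\|X_cGX_d\|_{\mathcal H}.$$
Hence the second sum is $\lesssim\beta^2\,\mathbb E\operatorname{tr}(\Sigma G\Sigma G^*)\lesssim\beta^2$. This proves $\mathcal A_0G\approx0$.

By (15), (12) and Lemma 6,
$$\mathcal A_-G\approx\mathcal S(M)G\approx\big(g+\mathcal S_0(M-g)\big)G.\tag{16}$$
It remains to prove $M\approx g$.

*Step 2: stability.* By conjugation, assume $\operatorname{Im}z>0$. For a matrix $N$ with $\Gamma_N:=-\operatorname{Im}N\ge0$ and $\|N\|\le1/\eta$, put
$$\omega=z-g-\mathcal S_0(N-g),\qquad\mathcal T(N)=\omega^{-1}.$$
Since $\mathcal S_0(1)\le1$, we have $\operatorname{Im}\omega\ge\eta+\mathcal S_0(\Gamma_N)$. Hence $\|\mathcal T(N)\|\le1/\eta$, and
$$\Gamma_{\mathcal T(N)}=\omega^{-1}(\operatorname{Im}\omega)(\omega^{-1})^*\ge\frac{\eta}{(|z|+3/\eta)^2},\qquad\mathcal T(N)-g=g\,\omega^{-1}\mathcal S_0(N-g).$$

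For $\Gamma_N>0$, put $V=N-g$ and $\Theta(N)=\|\Gamma_N^{-1/2}V\|_{\mathcal H}$. Apply the completely positive map $\mathcal S_0$ blockwise to
$$\begin{pmatrix}\Gamma_N&V\\V^*&V^*\Gamma_N^{-1}V\end{pmatrix}\ge0 .$$
Increase the upper left block to $\operatorname{Im}\omega$ and take the Schur complement. This gives
$$\mathcal S_0(V)^*(\operatorname{Im}\omega)^{-1}\mathcal S_0(V)\le\mathcal S_0(V^*\Gamma_N^{-1}V).$$
Taking traces yields $\Theta(\mathcal T(N))\le|g|\,\Theta(N)$.

Now $zM-1=\mathbb E\,XG=\mathbb E\,\mathcal A_-G$. So (16) gives $M\approx N:=\mathcal T(M)$. The map $\mathcal T$ is $\eta^{-2}$-Lipschitz in $\|\cdot\|_2$, and hence $N\approx\mathcal T(N)$. By the lower bound on $\Gamma$, the function $\Theta$ has Lipschitz constant $\lesssim1$ for $\|\cdot\|_{\mathcal H}$ on the range of $\mathcal T$. Therefore $(1-|g|)\Theta(N)\lesssim\epsilon$.

Finally, $\eta=|\operatorname{Im}g|(|g|^{-2}-1)$ implies $1-|g|\ge\min(1/2,\eta/4)$. Thus $\Theta(N)\lesssim\epsilon$, and $M\approx N\approx g$. ∎

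### 4.4 The Hoeffding decomposition of $f'(X)$

Let $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, with $U_{-1}=0$. Put
$$\mathcal B\phi(x)=\int\frac{\phi(x)-\phi(y)}{x-y}\,\mu_{sc}(dy).$$
We use the standard identities
$$xU_k=U_{k+1}+U_{k-1},\qquad\mathcal BU_k=U_{k-1},$$
$$\int\frac{U_k(x)}{z-x}\,\mu_{sc}(dx)=g^{k+1},\qquad\int f'U_{m-1}\,d\mu_{sc}=m\hat f_m.\tag{17}$$

**Lemma 8.** *With $V_f=\sum_{m=1}^\ell m\hat f_mX^{[m-1]}$, we have $\|f'(X)-V_f\|_{\mathcal H}\le\Lambda_f\epsilon+E_\ell(f)$.*

**Proof.** *Step 1: low degrees.* We show by induction that $\Pi_kG\approx g^{k+1}X^{[k]}$ for $k<\ell$. The case $k=0$ is Lemma 7. That lemma and $zG=1+XG$ also give $G\approx g+g\mathcal A_+G$. Since $\mathcal A_+X^{[k]}=X^{[k+1]}$, it suffices to show that $V=\Pi_kG-g^{k+1}X^{[k]}\approx0$ implies $\mathcal A_+V\approx0$.

Each Hoeffding component of $\mathcal A_+V$ is a sum of $k+1$ terms $X_cV_{I\setminus c}$. So
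$$\|\mathcal A_+V\|_{\mathcal H}^2\le(k+1)\operatorname{tr}(S\,\mathbb EVV^*).$$
Each component of $X^{[k]}$ is a sum of $k!$ products. Testing on vectors gives $\mathbb E(X^{[k]})^2\le k!\,\mathcal S^k(1)$. Hence
$$\mathbb EVV^*\le2\eta^{-2}+2\,k!\,\mathcal S^k(1).$$
By Lemma 6 and (12), $\|\mathcal S^k(1)-1\|_{\mathcal H}\le C_k\sqrt\gamma$. Moreover $S\le2+S_1$, where $S_1=S\,1_{S>2}$ satisfies $\operatorname{tr}S_1\le\operatorname{tr}S_1^2\le C\gamma$. Consequently
$$\operatorname{tr}(S\,\mathbb EVV^*)\lesssim\|V\|_{\mathcal H}^2+\gamma,$$
which completes the induction.

Integrating against $\mu_{f'}$ and using (17), we obtain $\|\Pi_{<\ell}f'(X)-V_f\|_{\mathcal H}\le\Lambda_f\epsilon$.

*Step 2: outliers.* We have $\mathcal B(z-\cdot)^{-1}=g\,(z-\cdot)^{-1}$. So Lemma 7 and (4) give, in $\mathcal H$,
$$\mathcal A_-\phi(X)=(\mathcal B\phi)(X)+O_\phi(\epsilon),\qquad\mathcal A_0\phi(X)=O_\phi(\epsilon).\tag{18}$$
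This holds whenever $\phi$ is a linear combination of constants, functions $(z-\cdot)^{-1}$, and $C_c^\infty$ functions.

Fix a smooth $\psi\ge0$ that vanishes on $[-5/2,5/2]$ and equals $1$ outside $(-3,3)$. Put $\psi_1=x\psi/(1+x^2)$. Both functions are admissible in (18). On both, $\mathcal B$ acts as multiplication by the Stieltjes transform $g(x)$. Using $\mathcal A_+^*=\mathcal A_-$, we get
$$\langle\psi_1(X),X\psi(X)\rangle=2\,\mathbb E\operatorname{tr}(g\psi\psi_1)(X)+O\big(\epsilon\|\psi(X)\|_{\mathcal H}\big).$$
For $|x|\ge5/2$,
$$\frac{x(x-2g(x))}{1+x^2}=\frac{|x|\sqrt{x^2-4}}{1+x^2}\ge\frac12 .$$
Hence $\|\psi(X)\|_{\mathcal H}^2\le C\epsilon\|\psi(X)\|_{\mathcal H}$, and therefore
$$\|1_{|x|>3}(X)\|_{\mathcal H}\le C\epsilon.\tag{19}$$

*Step 3: high degrees.* Fix $\chi\in C_c^\infty$ equal to $1$ on $[-3,3]$, and put $\mathsf u_k=(\chi U_k)(X)$. By (18), (19) and the identities for $U_k$,
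$$\mathcal A_-\mathsf u_k=\mathsf u_{k-1}+O_k(\epsilon),\qquad\mathcal A_+\mathsf u_k=\mathsf u_{k+1}+O_k(\epsilon).$$
Put $t_k=\|\Pi_{>k}\mathsf u_k\|_{\mathcal H}$. Then $t_0\le C\epsilon$ by (19). The exact identity
$$\langle\Pi_{>k+1}\mathsf u_{k+1},\,\mathcal A_+\mathsf u_k\rangle=\langle\mathcal A_-\mathsf u_{k+1},\,\Pi_{>k}\mathsf u_k\rangle$$
gives $|t_{k+1}^2-t_k^2|\le C_k\epsilon\,(t_k+t_{k+1})$. So $t_k\le C_k\epsilon$ for all $k$.

Let $p$ be a polynomial attaining $E_\ell(f)$. Its coefficients in the basis $U_0,\dots,U_{\ell-1}$ are at most $C_\ell\|f'\|_\infty$ in modulus. Thus $\|\Pi_{\ge\ell}(\chi p)(X)\|_{\mathcal H}\le\Lambda_f\epsilon$. By (19), $\|(f'-\chi p)(X)\|_{\mathcal H}\le E_\ell(f)+\Lambda_f\epsilon$. Together with Step 1, this proves the lemma. ∎

### 4.5 The increment due to one class

**Lemma 9.** *We have*
$$\operatorname{Tr}f(X)-\operatorname{Tr}f(X^{(c)})=\operatorname{Tr}\big(X_c\,\mathbb E_cf'(X)\big)+\hat f_2\operatorname{Tr}X_c^2+r_c,$$
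*where $\sum_c\mathbb E|r_c|^2\le\Lambda_f^2L\epsilon^2$.*

**Proof.** We first prove
$$\sum_c\mathbb E\big|\operatorname{Tr}[(X_cG^{(c)})^2]-g^2\operatorname{Tr}X_c^2\big|^2\lesssim L\epsilon^2.\tag{20}$$
Replace $X_c$ by its independent copy $Y_c$, which does not change the left side. Then replace $G^{(c)}$ by $G$, at a cost $\lesssim\beta^2L$ by (10). We split the resulting difference into three parts.

*(i) The fluctuation of $\operatorname{Tr}[(Y_cG)^2]$ given $Y_c$.* By (14), deleting $X_d$ changes this trace by an amount
$$\lesssim|\operatorname{Tr}X_dGY_cGY_cG|+\beta\|Y_c\|_2\|X_dGY_c\|_2 .$$
By Efron–Stein, (10) and (12), the expected conditional variances sum to
$$\lesssim\beta^2\sum_c\mathbb E\|Y_c\|_2^4+\beta^2\frac Ln\,\mathbb E\operatorname{Tr}(S'G^*\Sigma G)\lesssim\beta^2L.$$

*(ii) The term $\mathbb E_X\operatorname{Tr}[(Y_c\mathring G)^2]$.* It equals
$$\sum_{(p,q),(p',q')\in c}(Y_c)_{pq}(Y_c)_{p'q'}\,\mathbb E[\mathring G_{qp'}\mathring G_{q'p}].$$
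Different classes use disjoint sets of entries of $\mathbb E\,\mathring G\otimes\mathring G$. By Cauchy–Schwarz, (13) and (15), the second moments sum to at most
$$K\frac{L^2}{n^2}\,\|\mathbb E\,\mathring G\otimes\mathring G\|_2^2\lesssim\frac{L^2}{n^2}\,\beta^2Dn\le\beta^2L.$$

*(iii) The term $\operatorname{Tr}[(Y_cM)^2]-g^2\operatorname{Tr}Y_c^2$.* Its modulus is $\lesssim\|Y_c\|_2\|Y_c(M-g)\|_2$. By (12) and Lemma 7, the second moments sum to
$$\lesssim\frac Ln\operatorname{Tr}\big(S'(M-g)(M-g)^*\big)\lesssim\frac Ln\big(\|M-g\|_2^2+\sqrt{n\gamma}\,\|M-g\|_2\big)\lesssim L\epsilon^2.$$

This proves (20). By Cauchy's formula, the same estimate holds after differentiating the expression inside the modulus in $z$. Next,
$$\operatorname{Tr}(G-G^{(c)})=\operatorname{Tr}[X_c(G^{(c)})^2]-\tfrac12\partial_z\operatorname{Tr}[(X_cG^{(c)})^2]+O\big(\eta^{-4}\beta\|X_c\|_2^2\big).$$
Integrate against $\mu_f$. By (17),
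$$-\tfrac12\int\partial_z(g^2)\,d\mu_f=\tfrac12\int f'U_1\,d\mu_{sc}=\hat f_2 .$$
This gives the lemma with $f'(X^{(c)})$ in place of $\mathbb E_cf'(X)$.

Finally, $\mathbb E_cG-G^{(c)}=\mathbb E_c[G^{(c)}X_cGX_cG^{(c)}]$. So
$$\|\mathbb E_cf'(X)-f'(X^{(c)})\|_2\le\Lambda_f\,\mathbb E\|X_c\|_2^2 .$$
By (10) and (11), this last replacement costs at most $\Lambda_f^2L^2/n$. ∎

### 4.6 Conclusion

Put
$$\Xi=\operatorname{Tr}f(X)-\hat f_2\operatorname{Tr}X^2-\sum_{m=1}^\ell\hat f_m\operatorname{Tr}X^{[m]}.$$
Because the classes are disjoint, $\operatorname{Tr}X^{[2]}=0$ and $\operatorname{Tr}X^2=\sum_c\operatorname{Tr}X_c^2$. By cyclicity, deleting $X_c$ decreases $\operatorname{Tr}X^{[m]}$ by $m\operatorname{Tr}(X_c\,\mathbb E_cX^{[m-1]})$. So Lemma 9 gives
$$\Xi-\Xi^{(c)}=\operatorname{Tr}\big(X_c\,\mathbb E_c[f'(X)-V_f]\big)+r_c .$$
By Efron–Stein, (11) and Jensen's inequality,
$$\operatorname{Var}\Xi\le CL\,\|f'(X)-V_f\|_{\mathcal H}^2+2\Lambda_f^2L\epsilon^2 .$$
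Lemma 8 bounds the first term.

At most $n$ classes meet the diagonal, so $\operatorname{Var}(\operatorname{Tr}X^2-W_2)\le KL^2/n\le K\mathsf e^2$. Theorem 2 follows. ∎

## 5. Proofs of the corollaries

We need one estimate for the variables $W_m$. Let $Y^j=\sum_cY^j_c$, where each $Y_c^j$ is a centered Hermitian function of $X_c$. Put $\mathcal S_j(V)=\mathbb E\,Y^jVY^j$. Then
$$\mathbb E\Big|\sum_{c_1,\dots,c_m\text{ distinct}}\operatorname{Tr}Y^1_{c_1}\cdots Y^m_{c_m}\Big|^2\le m!\;\mathrm v(Y^1)\operatorname{Tr}\mathcal S_2\cdots\mathcal S_m(1).\tag{21}$$
Indeed, terms with different sets of classes are orthogonal. Cauchy–Schwarz over the orderings bounds the left side by $m!\,\mathbb E|\operatorname{Tr}\hat Y^1\cdots\hat Y^m|^2$, where the $\hat Y^j$ are mutually independent copies of the $Y^j$. Integrating over $\hat Y^1$ first gives (21).

By Lemma 6, and by (10) for $m=2$, it follows that $\mathbb EW_m^2\le C_mL$ whenever $L\gamma\le1$.

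**Proof of Corollary 3.** *Truncation.* We first reduce to $|a_{pq}|\le B$ with $BL=o(\sqrt n)$. In the unbounded case of (H), uniform integrability lets us choose $B\to\infty$ with $B=o(n^{2/r})$ and
$$\theta:=n^2B^{-r}\max_{p,q}\mathbb E\big[|a_{pq}|^r1_{|a_{pq}|>B}\big]\to0 .$$
Then $BL=o(\sqrt n)$. Let $b_{pq}$ be $a_{pq}1_{|a_{pq}|>B}$ minus its mean. The entries $a_{pq}-b_{pq}$ have the same means and dependence structure as before, and are eventually bounded by $2B$. Also $\mathbb E|b_{pq}|^j\le2^j\theta B^j/n^2$ for $j=1,2,4$.

This replacement changes $\operatorname{Tr}f(X)$ by at most $\|f'\|_\infty\,n^{-1/2}\sum|b_{pq}|$. The variable $n^{-1/2}\sum|b_{pq}|$ has mean at most $2\theta B/\sqrt n$ and variance at most $4\theta LB^2/n$. So the change tends to zero in $L^2$.

Put $\zeta=\max\|b_{pq}\|_{L^4}^2$, so that $L\zeta\to0$. The new value of $\gamma$ is at most $2\gamma+C\zeta$. Under the hypotheses of (b), each $W_m$ changes by $O_m(\sqrt{L\zeta})$ in $L^2$. For $m\ne2$, this follows by telescoping, cyclicity, (21) and Lemma 6. For $m=2$, it follows from Cauchy–Schwarz within each class. This completes the reduction.

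*(a)* Apply Theorem 1. The argument also allows $f$ to depend on $n$, provided $|f|_6$ stays bounded.

*(b)* Apply Theorem 2 with $\ell=\max(m,2)$, for which $E_\ell(\tilde T_m)=0$. For joint convergence, consider a finite combination $f=\sum t_m\tilde T_m/\|W_m\|_{L^2}$. Its norm $|f|_6$ is bounded, and $\operatorname{Var}F(f)\to\sum t_m^2$ by orthogonality. Now use (a) and the Cramér–Wold theorem.

*(c)* For $f\in C_c^\infty$, let $n\to\infty$ and then $\ell\to\infty$ in Theorem 2. This gives $\operatorname{Var}F(f)\to\sum\hat f_m^2v_m$. The claim follows from (a), or from Chebyshev's inequality if this limit is zero.

For $f\in C_c^2$, we have $\|f'(X)-f'(X^{(c)})\|_2\le\|f''\|_\infty\|X_c\|_2$ and
$$\big|\operatorname{Tr}f(X)-\operatorname{Tr}f(X^{(c)})-\operatorname{Tr}X_cf'(X^{(c)})\big|\le\|f''\|_\infty\|X_c\|_2^2 .$$
Efron–Stein, (10) and (11) give
$$\operatorname{Var}F(f)\le CL\big(\|f'\|_\infty^2+\|f''\|_\infty^2\big).$$
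Since $L$ is bounded, $\sum\hat f_m^2v_m$ obeys a bound of the same form, first for smooth $f$ and then for $f\in C_c^2$ by Fatou's lemma. Approximation in $C^2$ finishes the proof. ∎

**Proof of (3).** For $m=1$ there is equality. For $m=2$ the difference comes from the classes meeting the diagonal, and is $O(L^2/n)$.

For $m\ge3$, $\mathbb EW_m^2$ is given exactly by (2) with all permutations $\pi$ and with diagonal steps allowed. Each summand is bounded, so it suffices to count the extra terms.

For each $\pi$, at most $2m\,n^{m-1}LD^{m-1}$ pairs of walks have a diagonal step.

If $\pi$ is not dihedral, it sends two adjacent steps of the first walk to non-adjacent steps of the second. Choose all vertices of the first walk except the one between these two steps, in at most $n^{m-1}$ ways. This fixes the classes of the other $m-2$ steps. In the second walk, the corresponding steps form two paths that cover all its vertices. These paths can be chosen in at most $L^2D^{m-4}$ ways. The omitted vertex then has at most $D$ choices. Dividing by $n^m$ proves (3). ∎

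**Proof of Corollary 4.** Fix a small $\iota>0$ and truncate as above at $B=n^\iota$. Since all moments are bounded, the polynomial statistics and the $W_m$ change in $L^2$ by less than any power of $1/n$.

After truncation, $\|X_c\|\le1$, $\|\mathbb EX^2\|\le CD$ and $\|X\|\le n$. The matrix Bernstein inequality [Tr] gives
$$\mathbb P(\|X\|>t)\le2n\exp\big(-t^2/(CD+Ct)\big).$$
As $D=n^{o(1)}$, a polynomial $p$ can be replaced by $f=p\,\chi(\cdot/n^\iota)$, with $\chi$ as in Lemma 8. The error is again smaller than any power of $1/n$.

For this $f$ we have $R^k|f|_k=O(n^{C_{p,k}\iota})$, and $E_\ell(f)=0$ when $\ell\ge\deg p$. Since $\iota$ is arbitrary, Theorem 1 gives (a). Under the hypotheses of (b), Theorem 2 gives
$$\|F(T_m)-W_m\|_{L^2}\le n^{o(1)}\Big(\frac L{\sqrt n}+\frac{\sqrt{L\hat\alpha_0}}{n}\Big).$$
With (3) and the Cramér–Wold argument above, this proves (b).

Under the hypotheses of (c), this bound still tends to zero after multiplication by $\|W_l\|_{L^2}\le C_l\sqrt L$. Orthogonality and (3) then give (1). ∎

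## 6. Sharpness

In each example $X=\sum_c\varepsilon_cA_c$. The $\varepsilon_c$ are independent uniform signs, and $A_c$ is $n^{-1/2}$ times the indicator matrix of $c$. Classes not mentioned are of the form $\{(p,q),(q,p)\}$.

In all three examples, $\|X\|$ is bounded by a constant outside an event of probability $e^{-n}$. For the classes of size at most four, this is the usual net argument with Hoeffding's inequality. The remaining classes sum to a matrix of norm at most $2/\sqrt n$. Also $\|X\|\le\sqrt n$ always. So the polynomials below may be replaced by fixed compactly supported cutoffs.

**The rate in Theorem 1.** Let $L\ge2$ divide $n$, and split the diagonal into classes of size $L$. Then $B=D=1$, and $\operatorname{Tr}X$ is $L/\sqrt n$ times a sum of $n/L$ signs. It has variance $\sigma^2=L$ and an atom of mass at least $c\sqrt{L/n}$. Its Kolmogorov distance from any continuous law is therefore at least $cL/(2\sigma\sqrt n)$.

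**The condition $L=o(\sqrt n)$.** Fix $t>0$ and put $L=\lfloor t\sqrt n\rfloor$ diagonal positions in one class. Then $D=1$ and $\hat\alpha_0=\gamma=0$. But $\operatorname{Tr}X\Rightarrow t\varepsilon+Z$, with $\varepsilon$ an independent sign, and this limit is not Gaussian.

**The condition $L\gamma\to0$.** Fix $t>0$. Let $b\to\infty$ be integers with $b=o(\sqrt n)$, and let $k=(1+o(1))\,tn/b$ be a multiple of $b$. For $i\le k$ and $q>2k$, declare $(2i-1,q)\sim(2i,q)$. Group the $k$ squares $\{2i-1,2i\}^2$, $i\le k$, into classes of $b$ squares each.

Then $L=4b=o(\sqrt n)$. The only nonzero $n_{pp'}$ with $p\ne p'$ are $n_{2i-1,2i}=n_{2i,2i-1}=n-2k+2$. Hence $L\gamma\to8t$. Also $S_{pp}=1$ and $S_{2i-1,2i}\to1$.

Since $\mathbb E[\varepsilon_c\operatorname{Tr}X^3]=3\operatorname{Tr}A_cS-2\operatorname{Tr}A_c^3$ and $T_3(x)=x^3-3x$,
$$\operatorname{Cov}(\operatorname{Tr}X,\operatorname{Tr}T_3(X))=\sum_c\operatorname{Tr}A_c\,\big(3\operatorname{Tr}A_c(S-1)-2\operatorname{Tr}A_c^3\big)=\frac kb\cdot\frac{12b^2}n+o(1)\longrightarrow12t .$$
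On the other hand, $\operatorname{Var}\operatorname{Tr}X\to1+4t$, and $W_3$ is orthogonal to $W_1=\operatorname{Tr}X$. So both (1) and the conclusion of Corollary 3(b) fail.
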